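\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tht}{\theta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Typical and exceptional growth]
{Typical and exceptional growth of partial complexities in polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polygonal billiard, direction complexity, position complexity,
counting functions, periodic beams, right triangle}


\begin{abstract}
Gutkin and Rams proved that the direction complexity of a euclidean polygon is
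$O(n^{1+\ep})$ in almost every direction, and suggested that this holds in
every direction. We disprove the suggestion: for a residual set of right
triangles and directions, the upper growth exponent is at least $3/2$. We also
show that for every polygon the complexity in almost every direction is linear
up to logarithmic factors, so that their exponent is exact. For hyperbolic
polygons, the position complexity is comparable to $e^l$ at every point.
\end{abstract}

\maketitle

\section*{Introduction and overview}

The complexity of a polygonal billiard counts the combinatorial types of its
orbits of a given length. A {\em partial complexity} counts only the orbits
with a prescribed initial direction or a prescribed initial point. Gutkin and
Rams \cite{GR} bounded partial complexities from above for almost all values of
these parameters. We ask whether their bounds are sharp, and whether the
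exceptional null sets are needed.

Let $P$ be a euclidean polygon. The phase points of the billiard map are
oriented segments in $P$ with endpoints on $\partial P$; we call them {\em
links}. The {\em direction complexity} $fd_\tht(n)$ is the number of continuity
domains of the $n$-th iterate of the map that contain a link of direction
$\tht$. The {\em counting function} $gd_\tht(n)$ is the number of links of
direction $\tht$ whose orbits end in a corner after at most $n$ links. By
\cite[Section 4]{GR}, for fixed $P$ and $\tht$,
\begin{equation}\label{fg_eq}
fd_\tht(n)=gd_\tht(n)+O(1).
\end{equation}
For $z\in P$, delete the directions at $z$ whose orbits reach a corner by time
$l$. The {\em position complexity} $h_z(l)$ is the number of components that
remain. This definition applies to hyperbolic polygons as well.

Among the main results of \cite{GR} are the bound $fd_\tht(n)=O(n^{1+\ep})$ for
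almost every $\tht$ and, for hyperbolic polygons, the bound
$h_z(l)=O(e^{(1+\ep)l})$ for almost every $z$. The introduction of \cite{GR}
ends with the suggestion that such bounds hold for all directions and all
points. We prove three results.

\medskip

\noindent 1. {\em The typical exponent is exactly one.} For every euclidean
polygon, almost every $\tht$, every $\ep>0$ and all large $n$,
$$
n(\log n)^{-2-\ep}\le fd_\tht(n)\le n(\log n)^{1+\ep}.
$$
The lower bound is the new one. See Theorem~\ref{typ_thm} and
Corollary~\ref{typ_cor}.

\smallskip

\noindent 2. {\em The bound $O(n^{1+\ep})$ does not extend to all directions.}
For a residual set of right triangles, and for a residual set of directions in
each of them,
$$
\limsup_{n\to\infty}\frac{\log fd_\tht(n)}{\log n}\ge\frac32 .
$$
See Theorem~\ref{exc_thm} and Corollary~\ref{exc_cor}.

\smallskip

\noindent 3. {\em In the hyperbolic plane there are no exceptions, and $\ep$ is
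not needed.} For every compact geodesic polygon $P\subset\HH$ there is $C$ such
that $C^{-1}e^l\le h_z(l)\le Ce^l$ for all $z\in P$ and $l\ge0$. See
Theorem~\ref{hyp_thm}.

\medskip

Section~\ref{wide} concerns arbitrary flat surfaces with cone points. It
bounds the measure of the geodesics that can be thickened to long and wide
parallel beams. This is the source of the first result.

Section~\ref{adj} contains the mechanism behind the second result, and applies
to any convex polygon. Suppose that two periodic beams lie side by side, and
that a deformation of the polygon keeps one of them straight and bends the
other. A thin pencil of parallel orbits grazes the wall of the bent beam, and
about $\sqrt n$ of its orbits hit corners. Traced backwards, the whole pencil
enters the straight beam and goes around it about $n$ times. This gives about
$n^{3/2}$ singular orbits with one initial direction.

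Section~\ref{right} finds such pairs of beams in a dense set of right
triangles, by a parity argument in a cyclotomic field. In section~\ref{appli}
we derive the bounds on complexities. The appendix, section~\ref{energy},
proves an energy inequality used in section~\ref{wide}.

\medskip

We now compare these results with earlier work. In rational polygons the
direction complexity is at most linear, and Hubert \cite{Hub} computed it for
minimal directions in the convex case. Gutkin and Troubetzkoy \cite{GTr} proved
a polynomial upper bound for every polygon and every direction. Scheglov
\cite{Sch} obtained a lower bound in almost every direction for a class of
irrational triangles; it grows at most logarithmically. We know of no earlier
example with superlinear direction complexity. Exponential growth of the full
complexity of hyperbolic polygons is due to Gutkin and Tabachnikov \cite{GTa}.

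Several of our tools are borrowed. The energy inequality is a variant of the
one used in \cite{OAI} to prove ergodicity of irrational triangles, and it
rests on identities of Forni and Moll \cite{FM}. The description of
perpendicular orbits by rhombi and their levels comes from Cipra, Hanson and
Kolan \cite{CHK}. The central symmetry of returning beams was exploited by
Troubetzkoy \cite{Tro}. Passing from rational to generic polygons by Baire's
theorem goes back to Zemlyakov and Katok \cite{ZK}. In the hyperbolic case we
play linear branching against exponential expansion, as is customary for
dispersing billiards \cite{CM}.

\medskip

Two questions on direction complexity are not settled here. We do not know
whether $fd_\tht(n)$ is comparable to $n$ for almost every $\tht$, without
logarithms. Nor do we determine the best exponent valid in all directions; for
right triangles it lies between $3/2$ and $2$.

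\section{The measure of wide beams}\label{wide}

Throughout the paper, $c$ and $C$ denote positive constants whose values may
change from line to line.

Let $S$ be a closed, connected, oriented flat surface with a finite nonempty
set $\Sigma$ of cone points. Let $M$ be the unit tangent bundle of
$S\setminus\Sigma$. A flat chart gives coordinates $(z,\tht)$ on $M$. The
geodesic flow preserves the product $\mu$ of the area and $d\tht/2\pi$. Let $X$
and $Y$ be the derivatives in $z$ in the directions $e^{i\tht}$ and
$ie^{i\tht}$, with $\tht$ fixed. They do not depend on the chart.

A bounded measurable function $U:M\to\R$ is {\em admissible} if it vanishes
over a neighborhood of $\Sigma$ and is locally Lipschitz in $z$, with a uniform
constant. Its average over $\tht$ is a Lipschitz function $U_0$ on $S$. All
norms below are $L^2$ norms. The next lemma is proved in section~\ref{energy}.

\begin{lem}\label{energy_lem}
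If $U$ is admissible, then $\|\nabla U_0\|^2\le4\|XU\|\,\|YU\|$.
\end{lem}

\begin{lem}\label{log_lem}
Let $L\ge2$, and let $u$ be a Lipschitz function on $S$ that vanishes within
distance $1/(2L)$ of $\Sigma$. Then $\|u\|^2\le C\log L\,\|\nabla u\|^2$, where
$C=C(S)$.
\begin{proof}
Fix a conical disc $D$ of radius $r_0\le1$ about a cone point. In polar
coordinates on $D$, the Cauchy--Schwarz inequality gives
$$
u(r,\phi)^2\le\log(2L)\int_0^{r_0}|\nabla u(t,\phi)|^2\,t\,dt.
$$
Hence $\int_Du^2\le C\log L\,\|\nabla u\|^2$. Now apply the Poincar\'e
inequality in the form $\|u\|^2\le C(\int_Du^2+\|\nabla u\|^2)$.
\end{proof}
\end{lem}

An open rectangle centered at $0\in\R^2$ {\em fits at $\xi\in M$} if it has an
isometric immersion into $S\setminus\Sigma$ that takes the horizontal unit
vector at $0$ to $\xi$. Let $E(L,w)$ be the set of $\xi$ at which
$(-L,L)\times(-w,w)$ fits.

\begin{prop}\label{wide_prop}
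There is $C=C(S)$ such that for $L\ge2$ and $0<w\le1$,
$$
\mu(E(L,w))\le\frac{C\log L}{Lw}.
$$
\begin{proof}
Let $d(\xi)$ be the largest $r\le1$ for which $(-rL,rL)\times(-rw,rw)$ fits at
$\xi$. The function $d$ is lower semicontinuous, hence measurable. Comparing
nested rectangles with nearby centers, we see that it is locally Lipschitz in
$z$, with $|Xd|\le1/L$ and $|Yd|\le1/w$. A shortest path to $\Sigma$ is a
straight segment, so the base point of $\xi$ is at distance at least
$w\,d(\xi)$ from $\Sigma$.

For $0<r\le1$ set $m(r)=\mu\{d\ge r\}$ and $a(r)=r^2Lw\,m(r)$. If $r^2Lw\le1$,
then $a(r)\le\mu(M)$. Otherwise let
$$
U=\min\{1,\max\{0,2d/r-1\}\}.
$$
Since $rw\ge1/L$, this function vanishes within distance $1/(2L)$ of $\Sigma$,
and it is admissible. We have $|XU|\le2/(rL)$ and $|YU|\le2/(rw)$, and both
derivatives vanish where $d<r/2$. By Lemmas~\ref{log_lem} and~\ref{energy_lem},
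$$
m(r)^2\le\Big(\int_SU_0\Big)^2\le C\log L\,\|XU\|\,\|YU\|
\le C\log L\,\frac{m(r/2)}{r^2Lw}.
$$
Thus $a(r)^2\le C\log L\cdot a(r/2)$. The finite number $A=\sup a$ therefore
satisfies $A\le\mu(M)$ or $A^2\le CA\log L$. In both cases $a(1)\le C\log L$.
\end{proof}
\end{prop}

\section{Counting functions near adjacent periodic beams}\label{adj}

In this section polygons are convex, with all angles less than $\pi$. We
identify the plane with $\mathbb C$ and call $\im z$ the {\em height} of $z$.

\subsection{Corridors and beams}
A {\em corridor} is a sequence of copies $\Pi_i$ of a polygon such that $\Pi_i$
is the mirror image of $\Pi_{i-1}$ in a common side $f_i$, and $f_{i+1}\ne
f_i$. Suppose that a line strictly separates the endpoints of each of
$f_k,\dots,f_{i-1}$. By convexity, it passes in order through the polygons
between these sides, so it is the unfolding of a billiard orbit. If the line
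also contains an endpoint of $f_i$, the next link of this orbit ends in a
corner.

Fix a point $o$ in the interior of a side $e$ of $P$, and an inward direction.
Consider the orbits that start in this direction from the points of $e$ near
$o$. Suppose that those on one side of $o$ are periodic, with a common
itinerary of even period $N$. Suppose the same for those on the other side,
with an even period $N'$. We call these two families {\em adjacent periodic
beams}, and denote them by $B$ and $B'$.

Unfolding one period of $B$ or $B'$ moves $P$ by a translation in the direction
of the beams. Let $P_\de$ be a family of polygons whose vertices depend
smoothly on $\de$, with $P_0=P$. The same sequences of reflections move $P_\de$
by orientation preserving isometries $g_\de$ and $g'_\de$.

\begin{defin}
The beam $B'$ is {\em stable} in the family if $g'_\de$ is a translation for
all $\de$. The beam $B$ is {\em unstable} if the rotation angle of $g_\de$ has
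nonzero derivative at $\de=0$.
\end{defin}

\subsection{Singular orbits}

\begin{prop}\label{adj_prop}
Let $B,B'$ be adjacent periodic beams, with $B$ unstable and $B'$ stable. Let
$\tht_0$ be the direction of a link of $B'$. Then there are $c>0$ and sequences
$\de_k\to0$, $\tht_k\to\tht_0$, $n_k\to\infty$ such that in $P_{\de_k}$
$$
gd_{\tht_k}(n_k)\ge c\,n_k^{3/2}.
$$
For each $k$, the inequality persists in a neighborhood of $(\de_k,\tht_k)$.
\begin{proof}
All constants in this proof are independent of $\de$, and $\de$ is small.

{\em The corridor.} Choose coordinates in which $o=0$, the beams move in the
positive real direction, and $B$ lies above $B'$. Write $g=g_\de$ and
$g'=g'_\de$. Choose the sign of $\de$ so that the rotation angle $b$ of $g$ is
positive. Then $b\asymp|\de|$, and
$$
g(z)=e^{ib}z+\ell+O(b),\qquad g'(z)=z+\ell'+O(b),
$$
where $\ell,\ell'>0$ are the lengths of the periods and the error terms do not
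depend on $z$.

Starting from $\Pi_0=P_\de$, with $f_0$ the side corresponding to $e$, unfold
forwards by the itinerary of $B$ and backwards by the itinerary of $B'$. In the
resulting corridor, $f_{i+N}=gf_i$ for $i\ge0$ and $f_{i-N'}=(g')^{-1}f_i$ for
$i\le0$. At $\de=0$ each $f_i$ has an upper and a lower endpoint. We keep these
names for $\de\ne0$.

Orbits starting near $o$ travel a definite distance, in both time directions,
before they are reflected. So the following holds at $\de=0$.

\smallskip

\noindent (a) The upper endpoints of $f_0,\dots,f_N$ have positive height.
Their lower endpoints have negative height or lie in $(0,\infty)$.

\noindent (b) The lower endpoints of $f_{-N'},\dots,f_0$ have negative height.
Their upper endpoints have positive height or lie in $(-\infty,0)$.

\smallskip

\noindent The deformation moves these finitely many points by $O(b)$.

{\em The slope.} The center of $g$ is $Z=i\ell/b+O(1)$. For $V$ in a bounded
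set, write $V=Z-ir_Ve^{i\psi_V}$ with $r_V>0$. Then
$$
\psi_V=O(b),\qquad r_V=\im Z-\im V+O(b).
$$
Let $r$ be the maximum of $r_V$ over the upper endpoints of $f_1,\dots,f_N$.
Let $H>0$ be the least height of these endpoints at $\de=0$. Then
$r_o-r=H+O(b)$. Define a small angle $s>\psi_o$ by $r_o\cos(s-\psi_o)=r$. We
obtain
$$
s=(1+o(1))\sqrt{2Hb/\ell}.
$$
In particular, $b\asymp s^2$.

Let $F(z)=\im(e^{-is}z)$. Since $F(o)=0$, our choice of $s$ gives $F(Z)=r$.
Therefore
\begin{equation}\label{cos_eq}
F(g^jV)=r-r_V\cos(s-\psi_V-jb).
\end{equation}
Our orbits will be the parallel lines $F=t$ for suitable $t$.

{\em The backward part.} By (b), and since $b=o(s)$, there is $c_0>0$ such that
$F>c_0s$ at the upper endpoints of $f_{-N'},\dots,f_0$ and $F<-c_0$ at their
lower endpoints. The translation $(g')^{-1}$ increases $F$ by $(\ell'+o(1))s$.
Hence there is an integer $K\asymp1/s$ with the following property: every line
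$F=t$ with $0\le t\le c_0s$ strictly separates the endpoints of each of
$f_{-KN'},\dots,f_0$.

{\em The forward part.} Call $g^jf_1,\dots,g^jf_N$ the $j$-th {\em block}. Let
$J$ be the largest integer such that $\psi_V+Jb\le s$ for all endpoints $V$ in
block $0$. Then $J\asymp s/b\asymp1/s$. For each such $V$, the
expression~\eqref{cos_eq} is strictly decreasing in $j$ for $0\le j\le J$.

By (a), we have $F<0$ at the lower endpoints in block $0$. Hence the same holds
in blocks $0,\dots,J$. Let $t_j$ be the minimum of $F$ over the upper endpoints
in block $j$. By~\eqref{cos_eq} and the definition of $r$,
$$
t_0>t_1>\dots>t_J\ge0.
$$
Take an upper endpoint $V$ with $r_V=r$. Since $r\asymp1/b$ and
$s-\psi_V-Jb=O(b)$, we get
$$
t_j\le\tfrac12r(s-\psi_V-jb)^2\le Cb\,(J-j+1)^2.
$$
As $b\asymp s^2$, we have $t_j\le c_0s$ for at least $cs^{-1/2}$ values of
$j\le J$.

Fix such a value. Let $g^jf_i$ be the first side in block $j$ whose upper
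endpoint lies on the line $F=t_j$. This line strictly separates the endpoints
of all earlier sides, back to $f_{-KN'}$. So it is the unfolding of an orbit
that ends in a corner. The orbit has at most $n=KN'+(J+1)N\asymp1/s$ links.

{\em The count.} Keep only the values of $j$ for which $i$ takes its most
frequent value. At least $cs^{-1/2}/N$ orbits remain. The last link of the
$j$-th orbit lies in $g^j\Pi_{i-1}$. Its direction in $P_\de$ is thus the image
of $e^{i(s-jb)}$ under an orthogonal map that does not depend on $j$. So these
orbits have different last links, and hence no links in common. The links of
any one of them are distinct, since it ends in a corner.

The given link of $B'$ corresponds to one of $\Pi_{-N'},\dots,\Pi_{-1}$. Our
lines cross this polygon and $K-1$ of its images under powers of $(g')^{-1}$.
The lines are parallel and $g'$ is a translation. Hence all these links have
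the same direction $\tht$ in $P_\de$, and $\tht\to\tht_0$ as $\de\to0$.
Therefore
$$
gd_\tht(n)\ge cKs^{-1/2}\ge cn^{3/2}.
$$

Finally, each orbit that we have counted unfolds to a line through a vertex
that crosses finitely many sides at interior points. After a small change of
$\de$ and $\tht$, the line with the new direction through the new vertex
crosses the same sides. Distinct links remain distinct. This proves the last
claim.
\end{proof}
\end{prop}

\section{Perpendicular beams in right triangles}\label{right}

For $0<\al<\pi/2$ let $P_\al$ be the triangle with vertices $0$, $\cos\al$,
$i\sin\al$. Its reflections in the legs form a rhombus $Q$ with unit sides. We
unfold orbits by reflecting $Q$. In this section an orbit that hits the right
angle is sent back along itself. In the unfolding, it passes straight through
the center of a rhombus.

Set $u_j=e^{-i(2j-1)\al}$. We assign an integer {\em level} to each rhombus of
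an unfolding, starting with level $0$ for $Q$. A rhombus of level $j$ is a
translate of $e^{-2ij\al}Q$, and its sides are parallel to $u_j$ and $u_{j+1}$.
Reflection in a side parallel to $u_{j+1}$ raises the level by one. Reflection
in a side parallel to $u_j$ lowers it by one.

\subsection{Returning and crossing orbits}
We call $\al$ {\em dyadic} if
$$
\al=\frac{p\pi}{4m},\qquad p\text{ odd},\quad m\ge2\text{ a power of two}.
$$
Let $\al$ be dyadic, and set $w_j=|\im u_j|$. Then $w_0=w_1=\sin\al$. The number
$\zeta=e^{i\al}$ is a primitive root of unity of order $8m$, so it has degree
$4m$ over $\Q$. Hence the powers $\zeta^k$ with $|k|<2m$ are linearly
independent over $\Q$, and so are $w_1,\dots,w_m$. Let $G\subset\R$ be the
group generated by $w_1,\dots,w_m$. Define a homomorphism $\chi:G\to\Z/2\Z$ by
$\chi(w_j)=1$ for $1\le j\le m$.

For $0<y<w_1$, consider the orbit that leaves the vertical leg perpendicularly
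at the point $iy$. Follow it until it hits an acute corner, or until it first
hits a side perpendicularly. In the first case we call $y$ a {\em cut point}.

The unfolding of this orbit is the horizontal ray at height $y$, and its first
step is to level $1$. No $u_j$ is horizontal or vertical. A rhombus has a
vertical diagonal exactly when $m$ divides its level. A horizontal ray that
enters such a rhombus through the interior of a side reaches that diagonal. So,
unless $y$ is a cut point, the orbit stops in the first rhombus of level $0$ or
$m$ that it enters. At level $0$ it stops on the leg it started from, and we
call it {\em returning}. At level $m$ it stops on the other leg, and we call it
{\em crossing}.

Cut points are heights of vertices in chains of rhombi of levels $0,\dots,m-1$,
so they belong to $G$. There are finitely many of them. Indeed, only finitely
many directions occur in $P_\al$, and hence only finitely many last links end
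in an acute corner. Tracing such a link back to its first perpendicular
reflection gives at most one cut point.

The cut points divide $(0,w_1)$ into intervals. The orbits from one interval
cross the same rhombi, and they all stop. Otherwise their beam would overlap
itself in the phase space, since the invariant surface formed by the finitely
many directions has finite area. Tracing the overlap backwards would then give
a perpendicular return to the leg. Thus each interval is returning or crossing.
Let $W\in G$ be the total length of the crossing intervals.

\begin{lem}\label{parity_lem}
We have $\chi(W)=1$. In particular, $W\ne0$.
\begin{proof}
For a returning orbit from $iy$, let $i\sigma(y)$ be its endpoint. By time
reversal, $\sigma$ is an involution, and it permutes the returning intervals
isometrically. The total length of two intervals exchanged by $\sigma$ belongs
to $2G$.

Suppose that $\sigma(I)=I$. Then $\sigma$ fixes the midpoint $y$ of $I$. The
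orbit from $iy$ coincides with its own reversal, so its velocity is reversed
halfway. This is not a perpendicular reflection, since the orbit stops at the
first one. Hence it is a passage through the right angle. So $y$ is the height
of the center of a rhombus of some level $j$ with $1\le j<m$, and
$$
y\in G+\tfrac12(w_j+w_{j+1}).
$$
The endpoints of $I$ belong to $G$. Thus $|I|\in w_j+w_{j+1}+2G$, and
$\chi(|I|)=0$.

It follows that $\chi$ vanishes on the total length $w_1-W$ of the returning
intervals. Since $\chi(w_1)=1$, the lemma is proved.
\end{proof}
\end{lem}

\subsection{Adjacent beams}

\begin{prop}\label{right_prop}
Let $\al$ be dyadic. Then $P_\al$ has adjacent periodic beams $B,B'$ such that
$B$ is unstable and $B'$ is stable in the family $P_{\al+\de}$. Moreover, the
following holds for $\ga=\al$ or for $\ga=\pi/2-\al$. Every direction that
makes an angle $\pm(2j-1)\ga\bmod\pi$ with the hypotenuse, where $1\le j\le
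m/2$, is the direction of a link of $B'$.
\begin{proof}
Let $G'$ be generated by $w_1,\dots,w_{m/2}$, and $G''$ by
$w_{m/2+1},\dots,w_m$. Then $G'\cap G''=\{0\}$. By Lemma~\ref{parity_lem},
$W\notin G'$ or $W\notin G''$.

Exchanging the legs replaces $\al$ by the dyadic angle $\pi/2-\al$, with the
same $m$, and it replaces $w_j$ by $w_{m+1-j}$. It does not change $W$, because
time reversal matches the crossing orbits from the two legs. So we may assume
that $W\notin G'$, and take $\ga=\al$.

The closure of the union of the crossing intervals has length $W$. Hence it has
a boundary point $y\notin G'$. Since $0,w_1\in G'$, this is a cut point between
a crossing interval and a returning interval. In a chain of rhombi of levels
$0,\dots,m/2-1$ starting from $Q$, all vertices have heights in $G'$. So the
ray at height $y$ enters a rhombus of level $m/2$ before it meets a vertex. The
nearby rays do so as well.

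An orbit with two perpendicular reflections is periodic, with even period. Let
$B$ consist of the crossing orbits and $B'$ of the returning orbits that start
close to $iy$. We take them so close that none passes through the right angle.
These are adjacent periodic beams.

For either beam, the isometry of one period is the product of the reflections
in the initial leg and in the unfolded terminal leg. Now replace $\al$ by
$\al+\de$, keeping the itinerary. For $B'$ the terminal rhombus has level $0$,
so the two legs remain parallel. For $B$ it has level $m$, so it turns by
$-2m\de$. Thus $B'$ is stable and $B$ is unstable.

For each $j\le m/2$, the rays of $B'$ cross a side parallel to $u_j$. In
$P_\al$ this is a reflection in the hypotenuse, and the two links make the
angles $\pm(2j-1)\al\bmod\pi$ with it. The periodic orbit runs through each
link in both orientations.
\end{proof}
\end{prop}

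\section{Bounds on partial complexities}\label{appli}

The {\em double} of a polygon $P$ is obtained by gluing two copies of $P$ along
their sides. We regard all corners as cone points. The geodesics of the double
project to the billiard orbits in $P$. We will use the standard fact that an
orbit of length at most $l$ has at most $C(l+1)$ links, where $C=C(P)$. It
holds because a geodesic passing near a corner sweeps an angle of at most $\pi$
about it.

\subsection{Direction complexities in arbitrary euclidean polygons}

\begin{thm}\label{typ_thm}
For every euclidean polygon $P$ there is $C$ such that for all $n\ge2$ and
$N\ge1$,
$$
\big|\{\tht\in S^1:\ gd_\tht(n)\le N\}\big|\le\frac{CN\log n}{n}.
$$
\begin{proof}
We may assume that $n$ is large. Choose $L=cn\ge2$ so that an orbit of length
at most $2L$ meets at most $n$ links. Let $gd_\tht(n)\le N$.

Consider the points of $P$ whose orbits in the direction $\tht$ reach a corner
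by time $2L$. Each of them lies on a link counted by $gd_\tht(n)$, or on a line
of direction $\tht$ through a corner. So they lie on at most $CN$ lines. The
closed $w$-neighborhoods of these lines and of $\partial P$ cover an area at
most $CNw$ in $P$. Take $w=c/N\le1$, so small that this is at most half of the
area of $P$.

Let $z\in P$ lie outside these neighborhoods. The segment of length $2w$
centered at $z$ and perpendicular to $\tht$ lies inside $P$. None of the orbits
issuing from it in the direction $\tht$ meets a corner by time $2L$. So the
geodesic flow of the double carries $(z,\tht)$ into $E(L,w)$ at time $L$. Since
the flow preserves $\mu$,
$$
\big|\{\tht:\ gd_\tht(n)\le N\}\big|\le C\mu(E(L,w)).
$$
Now apply Proposition~\ref{wide_prop}.
\end{proof}
\end{thm}

\begin{corol}\label{typ_cor}
Let $P$ be a euclidean polygon. For almost every $\tht$, every $\ep>0$ and all
sufficiently large $n$,
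$$
n(\log n)^{-2-\ep}\le fd_\tht(n)\le n(\log n)^{1+\ep}.
$$
In particular, $\log fd_\tht(n)/\log n\to1$.
\begin{proof}
Fix $\ep>0$. For large $k$, Theorem~\ref{typ_thm} shows that the set where
$gd_\tht(2^k)\le2^kk^{-2-\ep/2}$ has measure $O(k^{-1-\ep/2})$. By
\cite[Section 3.1]{GR}, the integral $\int gd_\tht(n)\,d\tht$ is a constant
multiple of $n$. So the same estimate holds for the set where
$gd_\tht(2^k)\ge2^kk^{1+\ep/2}$. Apply the Borel--Cantelli lemma, the
monotonicity of $gd_\tht$, and~\eqref{fg_eq}. Then let $\ep\to0$ along a
sequence.
\end{proof}
\end{corol}

\subsection{Direction complexities in right triangles}

\begin{thm}\label{exc_thm}
Let $a_n$ be a positive sequence with $a_n=o(n^{3/2})$. Then for a residual set
of pairs $(\al,\tht)\in(0,\pi/2)\times S^1$, the direction complexity of
$P_\al$ satisfies $fd_\tht(n)>a_n$ for infinitely many $n$.
\begin{proof}
Let $\mathcal U_k$ be the interior of the set of pairs $(\al,\tht)$ for which
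$gd_\tht(n)>a_n+n$ in $P_\al$ for some $n\ge k$. By~\eqref{fg_eq}, it suffices
to show that each $\mathcal U_k$ is dense.

Let $A\times\Theta$ be a nonempty open rectangle. Choose $\al_0\in A$ with
$\al_0/\pi$ irrational. The sequences $(2j-1)\al_0$ and $(2j-1)(\pi/2-\al_0)$
are both dense modulo $\pi$. Hence there is $j_0$ with the following property.
For all $\al$ near $\al_0$, and for both $\ga=\al$ and $\ga=\pi/2-\al$, some
direction in $\Theta$ makes an angle $(2j-1)\ga\bmod\pi$ with the hypotenuse of
$P_\al$, where $1\le j\le j_0$.

Choose such an $\al\in A$ that is dyadic, with $m\ge2j_0$.
Proposition~\ref{right_prop} provides an unstable beam adjacent to a stable
one, and the stable beam has a link with direction in $\Theta$. Since
$a_n+n=o(n^{3/2})$, Proposition~\ref{adj_prop} shows that $\mathcal U_k$ meets
$A\times\Theta$.
\end{proof}
\end{thm}

\begin{corol}\label{exc_cor}
For a residual set of $\al$, the triangle $P_\al$ has a residual set of
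directions $\tht$ such that
$$
\frac32\le\limsup_{n\to\infty}\frac{\log fd_\tht(n)}{\log n}\le2.
$$
\begin{proof}
For the lower bound, take $a_n=n^{3/2}/\log(n+1)$ in Theorem~\ref{exc_thm} and
apply the Kuratowski--Ulam theorem.

The upper bound holds for all $\al$ and $\tht$, by counting directions as in
\cite{GTr}. After at most $n$ reflections, the direction $\tht$ becomes
$\pm\tht+2j\al\bmod\pi$ with $|j|\le n$. So the orbits counted by $gd_\tht(n)$
have $O(n)$ possible last links. Each last link accounts for at most $n$ of
them.
\end{proof}
\end{corol}

\subsection{Position complexities in hyperbolic polygons}

\begin{thm}\label{hyp_thm}
Let $P\subset\HH$ be a compact geodesic polygon. There is $C$ such that
$C^{-1}e^l\le h_z(l)\le Ce^l$ for every $z\in P$ and every $l\ge0$.
\begin{proof}
Let $S$ be the double of $P$, and $\Sigma$ its set of cone points. Unfold the
orbits from $z$ to rays in $\HH$. Call an arc $I$ of directions {\em
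$l$-regular} if none of its orbits reaches a corner by time $l$. The open
sector of radius $l$ over such an arc immerses isometrically in
$S\setminus\Sigma$.

An immersed disc in $S\setminus\Sigma$ has radius less than
$D=1+\operatorname{diam}S$. If $|I|\le\pi$ and $\sinh(l-D)\sin(|I|/2)\ge\sinh
D$, the sector contains a disc of radius $D$. Hence $|I|\le Ce^{-l}$ for every
$l$-regular arc. The total angle at $z$ is bounded below, so the lower bound
follows.

For the upper bound we use the following claim. There is $C_0$ such that for
each $m\ge1$ one can find $0<\eta<1$ with this property: an $l$-regular arc $I$
with $|I|\le\eta e^{-l-m}$ is cut into at most $C_0m$ pieces by time $l+m$.
Here $C_0$ and $\eta$ do not depend on $z$ or $l$.

To prove the claim, consider the rays of $I$ that reach a corner by time $l+m$,
and their endpoints in $\HH$. Fix a ray of $I$ and its point at time $l$. From
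this point, each endpoint is reached by a chord of the sector, of length at
most $1$, followed by a piece of a ray, of length at most $m$. The number of
reflections along such a path is bounded in terms of $m$. So all the endpoints
lie in one isometric copy of a finite set $\mathcal V\subset\HH$ that depends
only on $P$ and $m$. They also lie within distance $\eta$ of the fixed ray.
Choose $\eta$ so that any three points of $\mathcal V$ within distance $\eta$
of a common geodesic are collinear. Then all the endpoints lie on one geodesic.

Suppose that there are at least two endpoints, and let $V,V'$ be the extreme
ones. The geodesic $VV'$ does not contain $z$, so each ray meets it at most
once. A ray between $zV$ and $zV'$ reaches the segment $VV'$ by time $l+m$, and
hence meets no corner before that. Thus the interior of the triangle $zVV'$
immerses in $S\setminus\Sigma$, and consecutive endpoints on $VV'$ are joined
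by geodesic segments of $S$ between cone points. The lengths of such segments
are bounded below by a constant that depends only on $P$. Since $|VV'|\le m+1$,
the claim follows.

Divide the $h_z(l)$ maximal $l$-regular arcs into at most $h_z(l)+2\pi
e^{l+m}/\eta$ arcs to which the claim applies. We obtain
$$
h_z(l+m)\le C_0m\big(h_z(l)+2\pi e^{l+m}/\eta\big).
$$
Fix $m$ with $C_0m\le e^m/2$. Then $q(l)=e^{-l}h_z(l)$ satisfies $q(l+m)\le
q(l)/2+C$. Since $q(0)=1$, the function $q$ is bounded on the multiples of $m$,
uniformly in $z$. As $h_z$ is nondecreasing, $q$ is bounded for all $l$.
\end{proof}
\end{thm}

\section{Appendix: The energy inequality}\label{energy}

We prove Lemma~\ref{energy_lem}, following \cite{FM,OAI}. In a flat chart write
$U=\sum_kU_k(z)e^{ik\tht}$. We have
$$
X=e^{i\tht}\partial+e^{-i\tht}\bar\partial,\qquad
Y=i(e^{i\tht}\partial-e^{-i\tht}\bar\partial).
$$
Hence the Fourier coefficients of $XU$ and $YU$ are
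$$
(XU)_k=\partial U_{k-1}+\bar\partial U_{k+1},\qquad
(YU)_k=i(\partial U_{k-1}-\bar\partial U_{k+1}).
$$

A change of chart multiplies $U_k$ by a constant of modulus one. So
$U_k\,d\overline{U_k}$ is a globally defined form with compact support in
$S\setminus\Sigma$. Stokes' theorem, applied to smooth approximations of $U_k$,
gives $\int dU_k\wedge d\overline{U_k}=0$. This means that $\|\partial
U_k\|^2=\|\bar\partial U_k\|^2$. Denote this number by $D_k$. Then
\begin{align*}
D_{k-1}-D_{k+1}
&=\re\langle\partial U_{k-1}+\bar\partial U_{k+1},\,
\partial U_{k-1}-\bar\partial U_{k+1}\rangle\\
&\le\|(XU)_k\|\,\|(YU)_k\|.
\end{align*}
By Parseval's identity, $D_k\to0$. Summing over odd $k\ge1$ and using the
Cauchy--Schwarz inequality, we get $D_0\le\|XU\|\,\|YU\|$. Since $\|\nabla
U_0\|^2=4D_0$, the lemma follows. \qed

\end{document}
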